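# A short proof of posterior contraction and coverage for filaments of regression functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Ghosal showed that a B-spline posterior recovers the filament of an $\alpha$-smooth regression function at the rate $(\log n/n)^{(\alpha-2)/(2\alpha+2)}$, both along integral curves and in Hausdorff distance. They also constructed credible sets whose coverage tends to one. We derive all three conclusions from two elementary lemmas, proved in full. The first applies the intermediate value theorem along integral curves. The second bounds the posterior one spline coefficient at a time.

## 1. Introduction

**Known results.** The main result of Li and Ghosal [1] has three parts: contraction of filament points along integral curves (Theorem 5.3 and Remark 5.3), contraction in Hausdorff distance (Theorem 5.8), and coverage of credible sets (Theorem 5.9).

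Their geometric argument follows Genovese et al. [2] and Qiao and Polonik [3]. It proves that third derivatives converge, and then transfers the regularity assumptions from the truth to the estimate. Their statistical input is the supremum-norm theory of Yoo and Ghosal [4], together with Gaussian process inequalities. Later work gives Hausdorff rates [5, 6] and bootstrap confidence regions [7] for kernel estimators of density ridges, but does not treat the posterior. I know of no other proof of the result of [1].

**What is new.** The rates are those of [1]. The contribution is a simpler proof, based on two changes.

1. *The regularity assumptions are used only for the true function.* An estimated curve meets the estimated filament because a continuous function changes sign. A growth bound for the true curve then locates the first such meeting. This removes the convergence of third derivatives, the separate consistency proof for hitting times, and the verification of the assumptions for posterior draws. Assumption (A5) of [1] is not needed.
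2. *The posterior is treated as a finite vector.* A union bound over its coordinates replaces the maximal inequalities and Borell's inequality. The credible radius is bounded below using a maximum of independent normal variables.

No result of [1]–[7] is used. We need only calculus, linear algebra, elementary probability, and the textbook B-spline facts (B1) and (B2) below. The proof covers $\alpha>3$, whereas [1] assumes $\alpha\ge4$. It also avoids two restrictions in the results that [1] quotes from [4]: a banded prior precision matrix, and Gaussian errors for coverage with a constant inflation factor.

The individual devices are classical. Sign-change arguments are standard for level sets [8], and an inequality like (4) appears as a hypothesis in [7]. Gronwall's inequality is used for estimated curves in [3, 9]. Our spline approximant is of de Boor–Fix type [11]. The bias bound follows the band-matrix idea of [12]; see also [13].

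Sections 3–5 contain the whole proof. The appendices are complements and are not used in it.

## 2. Setting and statement

Let $\Omega=[0,1]^2$. For vectors, $|\cdot|$ is the Euclidean norm and $|\cdot|_p$ is the $\ell_p$ norm. For functions, put
$$\|f\|=\max_{1\le |r|\le2}\|D^rf\|_\infty .$$
Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are nonrandom and independent of $n$.

### The model

We observe $Y_i=f^*(X_i)+\xi_i$ for $i\le n$. The $\xi_i$ are i.i.d., centred and sub-Gaussian, with variance $\sigma_0^2>0$.

Let $(b_j)$ be a tensor-product B-spline basis on $\Omega$ with fixed orders $q_1,q_2\ge\alpha$, simple interior knots, and knot spacings $\asymp1/J$. Write $f_\theta=\sum_j\theta_jb_j$ and $B=(b_j(X_i))_{i,j}$. We assume throughout that
$$\epsilon_n:=J^3\sqrt{\log n/n}+J^{2-\alpha}\to0 .$$
The best choice is
$$J\asymp(n/\log n)^{1/(2\alpha+2)},\qquad \epsilon_n\asymp(\log n/n)^{(\alpha-2)/(2\alpha+2)}.\tag{1}$$

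The empirical distribution function of the design is uniformly within $o(J^{-2})$ of a distribution function with a positive continuous density on $\Omega$. An i.i.d. design from such a density, independent of the errors, is covered by conditioning: its discrepancy is $O_P(n^{-1/2})$, and $J^6=o(n)$.

The prior is $\theta\sim N(\theta_0,\sigma^2\Lambda)$, where $|\theta_0|_\infty\lesssim1$ and the eigenvalues of $\Lambda$ are $\asymp1$. As in [1], we use the empirical Bayes posterior $N(\tilde\theta,\hat\sigma^2M^{-1})$, where
$$M=B^TB+\Lambda^{-1},\qquad \tilde\theta=M^{-1}(B^TY+\Lambda^{-1}\theta_0),$$
$$n\hat\sigma^2=(Y-B\theta_0)^T(I+B\Lambda B^T)^{-1}(Y-B\theta_0).$$
The posterior mean is $\tilde f=f_{\tilde\theta}$.

An event holds *with high probability* (w.h.p.) if its probability tends to one under the joint law of the data and a posterior draw. Equivalently, its posterior probability tends to one in probability under the true law of the data.

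### Filaments

Let $\lambda_f(x)$ be the smaller eigenvalue of the Hessian of $f$. Call $x$ *$f$-stationary* if $\nabla f(x)$ is orthogonal to a unit eigenvector for $\lambda_f(x)$. Fix a compact window $K\subset\Omega$; the main case is $K=\Omega$. The filament of $f$ is
$$\mathcal L(f)=\{x\in K:\ x\text{ is $f$-stationary and }\lambda_f(x)<0\}.$$
A star marks objects belonging to $f^*$. Put $d(x)=\operatorname{dist}(x,\mathcal L^*)$.

Let $W$ be a relatively open subset of $\Omega$, possibly all of it, on which $\lambda^*$ is simple and has a continuous unit eigenvector $V^*$. Let $V_f$ be the unit eigenvector for $\lambda_f$ with $V_f\cdot V^*>0$, where this is well defined, and put
$$\phi_f=V_f\cdot\nabla f .$$

Let $\pi$ be the nearest-point projection onto $\Omega$. The integral curve $\Upsilon^f_x$ solves $\dot\Upsilon=V_f(\pi\Upsilon)$ with $\Upsilon(0)=x$. Its hitting time $t^f_x$ is a time of least modulus at which $\pi\Upsilon^f_x(t)\in\mathcal L(f)$. The projection has no effect inside the square. It only gives a meaning to curves that leave it.

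We assume that the following hold for some $\delta,\eta,a>0$.

- **(A0)** $K$ is a neighbourhood of $\mathcal L^*$ in $\Omega$ and contains no $f^*$-stationary point with $\lambda^*=0$.
- **(A1)** $f^*$ belongs to the Hölder class $\mathcal H^\alpha(\Omega)$, with $\alpha>3$.
- **(A2)** The set $U=\{x\in\Omega:d(x)<\delta\}$ lies in $W$, and $\lambda^*\le-\eta$ on $U$.
- **(A3)** $|\nabla\phi^*\cdot V^*|\ge\eta$ on $U$.
- **(A4)** $\mathcal L^*$ is nonempty and compact, and $\mathcal G=\{\Upsilon^*_y(u):y\in\mathcal L^*,\,|u|\le a\}$ lies in $\Omega$. For each $x\in\mathcal G$, the curve $\Upsilon_x^*$ is defined on $[-a,a]$ (this is automatic if $W=\Omega$ or $2a<\delta$), and $t^*_x$ is unique.

Conditions (A1)–(A4) are the assumptions of [1, Section 4], including its conventions on $\mathcal G$. The bound on $\theta_0$ is stated in [4] and used implicitly in [1].

For $K=\Omega$, condition (A0) is assumption (F6) of [3]. Li and Ghosal follow the assumptions of [3] but do not list this one. Appendix A shows that the Hausdorff statement on the whole square is false without it. If $K$ is instead the closed neighbourhood of the true filament of any radius less than $\delta$, then (A0) follows from (A2). The theorem covers both readings.

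### Credible sets

Fix $\gamma\in(0,1)$. For $|r|=2$, let $R_r$ be the posterior $(1-\gamma)$-quantile of $\|D^r(f-\tilde f)\|_\infty$, and let $R=\max_rR_r$. Put
$$\mathcal B=\{g\in C^2(\Omega):\|D^r(g-\tilde f)\|_\infty\le\rho R_r\text{ for }|r|=2\},\qquad \mathcal B_0=\{g\in\mathcal B:\|g-\tilde f\|\le\rho R\}.$$
The two credible sets of [1] are
$$\mathcal C=\{\mathcal L(g):g\in\mathcal B\},\qquad \bar{\mathcal C}=\{\mathcal L:\operatorname{Haus}(\mathcal L,\mathcal L(\tilde f))\le c_1\rho R/\eta\}.$$

**Theorem.** *Assume (A0)–(A4), and let $f$ be a posterior draw. W.h.p., the following two bounds hold for all $g,h\in\{f,\tilde f,f^*\}$.*

**(a)** $\displaystyle\sup_{x\in\mathcal G}\Big(|t^g_x-t^h_x|+|\Upsilon^g_x(t^g_x)-\Upsilon^h_x(t^h_x)|\Big)\lesssim\epsilon_n.$

**(b)** $\operatorname{Haus}(\mathcal L(g),\mathcal L(h))\lesssim\epsilon_n.$

**(c)** *Let $J$ be as in (1). There is a constant $c_1$ such that, for every sufficiently large constant $\rho$, w.h.p.*
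$$R_r\asymp\epsilon_n,\qquad f,f^*\in\mathcal B_0,\qquad \mathcal L(g)\in\mathcal C\cap\bar{\mathcal C}\ \text{ for all }g\in\mathcal B_0 .$$
*Hence the credibility and the coverage of both $\mathcal C$ and $\bar{\mathcal C}$ tend to one. Moreover $\mathcal C\subset\bar{\mathcal C}$ outside a set whose posterior probability tends to zero.*

With the choice (1), these are Remark 5.3, Theorem 5.8 and Theorem 5.9 of [1]. With $J\asymp(n/\log n)^{1/(2\alpha+1)}$, part (a) gives the rate $(n/\log n)^{(5-2\alpha)/(4\alpha+2)}$ of Theorem 5.3 there.

## 3. Stability of the filament

**Lemma 1.** *Assume (A0)–(A4). There is a constant $L$ such that every $f\in C^2(\Omega)$ with $\epsilon=\|f-f^*\|$ sufficiently small satisfies*
$$\operatorname{Haus}(\mathcal L(f),\mathcal L^*)\le L\epsilon,\qquad \sup_{x\in\mathcal G}\Big(|t^f_x-t^*_x|+|\Upsilon^f_x(t^f_x)-\Upsilon^*_x(t^*_x)|\Big)\le L\epsilon .$$
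*If the curve or the hitting time for $f$ is not unique, this holds for every choice.*

**Proof.** We may assume $\epsilon>0$. Let $N\subset W$ be a compact neighbourhood in $\Omega$ of the compact set $\{\pi\Upsilon^*_y(u):y\in\mathcal L^*,\,|u|\le2a\}$. Decrease $\delta$ so that $U\subset N\cap K$.

A simple eigenvalue and its unit eigenvector depend smoothly on the matrix. So $V^*$ and $\phi^*$ are $C^1$ and Lipschitz on $N$, the field $V_f$ is continuous there, and
$$|V_f-V^*|+|\lambda_f-\lambda^*|+|\phi_f-\phi^*|\lesssim\epsilon\quad\text{on }N.\tag{2}$$
In particular $\lambda_f<0$ on $U$. Inside $U$, therefore, the two filaments are the zero sets of $\phi_f$ and $\phi^*$.

*Step 1: three facts about the truth.* Fix a small $s<\min(a,\delta,1)$. For $y\in\mathcal L^*$, condition (A3) shows that
$$u\mapsto\phi^*(\Upsilon^*_y(u))\text{ is monotone on }[-s,s],\text{ vanishes at }0,\text{ and has modulus at least }\eta|u|.\tag{3}$$

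Next we show that
$$d(x)\le2|\phi^*(x)|/\eta\qquad\text{if }x\in\Omega\text{ and }d(x)\le s^2.\tag{4}$$
Let $y\in\mathcal L^*$ be nearest to $x$, and put $y_\pm=\Upsilon^*_y(\pm s)$. Since $\Omega$ is convex, the segments $[x,y_\pm]$ lie in $U$, within distance $s$ of $y$. Their unit directions are $\pm V^*(y)+O(s)$. For small $s$, (A3) and the uniform continuity of $\nabla\phi^*$ show that the slope of $\phi^*$ along them has modulus at least $\eta/2$. By (3), the values $\phi^*(y_\pm)$ have opposite signs. Hence one of the segments contains a point $z\in\mathcal L^*$, and $|\phi^*(x)|\ge\eta|x-z|/2$. This proves (4).

Finally, for some $T>2a$,
$$d(\pi\Upsilon^*_y(u))\gtrsim|u|\qquad\text{for }y\in\mathcal L^*,\ |u|\le T.\tag{5}$$
For $|u|\le s$ this follows from (3), because $\phi^*$ is Lipschitz and vanishes on $\mathcal L^*$. If a curve first returned to $\mathcal L^*$ at a time $u$ with $s\le|u|\le2a$, the point $\Upsilon^*_y(u/2)\in\mathcal G$ would have two hitting times $\pm u/2$, contrary to (A4). So the left side of (5) is positive for $s\le|u|\le2a$. By compactness it is bounded below there, and also for $s\le|u|\le T$ if $T$ is close enough to $2a$. We choose $T$ so that these projected curves also stay in the relative interior of $N$.

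*Step 2: every point of $\mathcal L(f)$ is near $\mathcal L^*$.* For small $\epsilon$ we have $d\le s^2$ on $\mathcal L(f)$. Otherwise there would be $f_k$ with $\|f_k-f^*\|\to0$ and points $x_k\in\mathcal L(f_k)$ with $d(x_k)>s^2$. Along a subsequence, the points and their unit eigenvectors converge. The limit is an $f^*$-stationary point of $K\setminus\mathcal L^*$ with $\lambda^*\le0$, which (A0) excludes.

Thus $\mathcal L(f)=\{x\in\Omega:d(x)\le s^2,\ \phi_f(x)=0\}$ is closed. By (2) and (4),
$$d(x)\lesssim\epsilon\qquad\text{for all }x\in\mathcal L(f).\tag{6}$$

*Step 3: every curve hits $\mathcal L(f)$ at nearly the right time.* Write $x\in\mathcal G$ as $\Upsilon^*_y(-t^*)$, with $y\in\mathcal L^*$ and $|t^*|\le a$. Then $\Upsilon^*_x(t)=\Upsilon^*_y(t-t^*)$, and $t^*=t^*_x$ by (5).

While both projected curves are in $N$, (2) gives $|\dot\Upsilon^f_x-\dot\Upsilon^*_x|\lesssim\epsilon+|\Upsilon^f_x-\Upsilon^*_x|$. Gronwall's inequality yields
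$$|\Upsilon^f_x(t)-\Upsilon^*_x(t)|\lesssim\epsilon\qquad\text{for }|t-t^*|\le T.\tag{7}$$
For small $\epsilon$, this bound itself keeps $\pi\Upsilon^f_x$ in $N$ on the whole interval.

By (2) and (7),
$$\phi_f(\pi\Upsilon^f_x(t^*+u))=\phi^*(\Upsilon^*_y(u))+O(\epsilon)\qquad\text{for }|u|\le s.$$
By (3), the left side has opposite signs at $u=\pm C\epsilon$ for a large constant $C$, so it vanishes in between. The corresponding point is within $O(\epsilon)$ of $y$. It therefore lies in $U$, and hence in $\mathcal L(f)$.

It follows that $t=t^f_x$ exists and $|t|\le a+C\epsilon$. Thus $|t-t^*|\le T$, and (5), (7) and (6) give
$$|t-t^*|\lesssim d(\pi\Upsilon^*_x(t))\le d(\pi\Upsilon^f_x(t))+O(\epsilon)\lesssim\epsilon .$$
The curves have unit speed, so $|\Upsilon^f_x(t)-y|\lesssim\epsilon$ as well.

Taking $x=y$ shows that every point of $\mathcal L^*$ is within $O(\epsilon)$ of $\mathcal L(f)$. Together with (6), this bounds the Hausdorff distance. ∎

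## 4. The posterior

We use the following standard facts [10, Chapters IX–XI], applied in each coordinate.

- **(B1)** The $b_j$ are nonnegative $C^2$ functions that sum to one. Their span contains all polynomials of degree less than $\alpha$. The support $S_j$ of $b_j$ is a rectangle with sides $\asymp1/J$, and each point lies in boundedly many supports. Also $|D^rb_j|\lesssim J^{|r|}$.
- **(B2)** $|\theta_j|\lesssim\sup_{S_j}|f_\theta|$ for every $\theta$ and $j$.

By (B1),
$$|D^rf_\theta(x)|\lesssim J^{|r|}\max_{j:\,x\in S_j}|\theta_j|.\tag{8}$$
Here $|r|\le3$. Third derivatives are taken off the knot lines and are needed only in Appendix B.

**Lemma 2.** *Assume (A1), and let $f=f_\theta$ be a posterior draw. W.h.p.,*
$$\|\tilde f-f^*\|+\|f-\tilde f\|\lesssim\epsilon_n,\qquad J^3\sqrt{\log J/n}\lesssim R_r\lesssim\epsilon_n\quad(|r|=2).$$

**Proof.** Put $\tau=J/\sqrt n$, and note that $J\tau\to0$.

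*Step 1: approximation.* Let $p_x$ be the Taylor polynomial of $f^*$ at $x$ of degree $\lceil\alpha\rceil-1$. Choose $x_j\in S_j$, and let $\theta^*_j$ be the $j$th B-spline coefficient of $p_{x_j}$. By (B2), $|\theta^*|_\infty\lesssim1$.

If $x\in S_j$, then $|p_x-p_{x_j}|\lesssim J^{-\alpha}$ on $S_j$. By (B2), the $j$th coefficient of $f_{\theta^*}-p_x$ is then $O(J^{-\alpha})$. Applying (8) to this spline at $x$ gives
$$\|D^r(f_{\theta^*}-f^*)\|_\infty\lesssim J^{|r|-\alpha}.\tag{9}$$
In particular $Y=B\theta^*+e+\xi$, with $|e|_\infty\lesssim J^{-\alpha}$.

*Step 2: the Gram matrix.* By the design condition, an axis-parallel rectangle in $\Omega$ with sides $\asymp1/J$ contains $\asymp\tau^{-2}$ design points. So the column sums of $B$ are $O(\tau^{-2})$. For any coefficient vector $w$ we have $f_w^2\le\sum_jw_j^2b_j$, and hence $|Bw|^2\lesssim\tau^{-2}|w|^2$.

Conversely, $f_w$ is a polynomial of fixed degree on each knot cell. Scaling and the equivalence of norms on polynomials give $\sup_{S_j}|\nabla f_w|\lesssim J\sup_{S_j}|f_w|$. So $|f_w|\ge\frac12\sup_{S_j}|f_w|\gtrsim|w_j|$ on some square in $S_j$ of side $\asymp1/J$. Therefore $\sum_{X_i\in S_j}f_w(X_i)^2\gtrsim\tau^{-2}w_j^2$. Summing over $j$ shows that
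$$\text{all eigenvalues of }B^TB,\text{ and hence of }M,\text{ are }\asymp\tau^{-2}.\tag{10}$$

For a small constant $\kappa>0$, the matrix $A=I-\kappa\tau^2B^TB$ thus has spectral norm at most a constant $\beta<1$. Also $A_{ij}=0$ unless $S_i$ meets $S_j$. So each row of $A^k$ has $O((k+1)^2)$ nonzero entries and Euclidean norm at most $\beta^k$. Its $\ell_1$ norm is therefore $O((k+1)\beta^k)$. It follows that the rows of
$$(B^TB)^{-1}=\kappa\tau^2\sum_{k\ge0}A^k$$
have $\ell_1$ norm $O(\tau^2)$. By the bound on the column sums of $B$, the vector $v=(B^TB)^{-1}B^Te$ satisfies $|v|_\infty\lesssim J^{-\alpha}$.

*Step 3: the variance estimate.* Let $P$ be the orthogonal projection onto the range of $B$. Since $I-P\le(I+B\Lambda B^T)^{-1}\le I$,
$$|\xi|-|P\xi|-|e|\le|(I-P)Y|\le\sqrt n\,\hat\sigma\le|Y-B\theta_0|\le|\xi|+O(\sqrt n).$$
Here $|\xi|^2/n\to\sigma_0^2$ in probability, $\mathrm E|P\xi|^2\lesssim J^2=o(n)$, and $|e|^2=o(n)$. So $\hat\sigma$ lies between two positive constants w.h.p. From now on we discard the complementary event.

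*Step 4: contraction.* Substituting $B^TY=(M-\Lambda^{-1})(\theta^*+v)+B^T\xi$ into the definition of $\tilde\theta$ gives
$$\tilde\theta-\theta^*=v+M^{-1}\Lambda^{-1}(\theta_0-\theta^*-v)+M^{-1}B^T\xi.\tag{11}$$
By (10), the middle term has Euclidean norm $O(J\tau^2)=o(\tau)$.

For any fixed $w$ we have $|BM^{-1}w|^2\le w^TM^{-1}w\lesssim\tau^2|w|^2$. The sub-Gaussian and Gaussian tail bounds therefore give
$$|w^TM^{-1}B^T\xi|+|w^T(\theta-\tilde\theta)|\lesssim\tau|w|\sqrt{\log n}\tag{12}$$
outside an event of probability at most $n^{-4}$. A union bound over the $O(J^2)$ coordinate vectors shows that, w.h.p.,
$$|\tilde\theta-\theta^*|_\infty+|\theta-\tilde\theta|_\infty\lesssim J^{-\alpha}+\tau\sqrt{\log n}=J^{-2}\epsilon_n.\tag{13}$$
Now (8) and (9) give the first assertion. The posterior probability that $\|f-\tilde f\|>C\epsilon_n$ is thus below $\gamma$ w.h.p., so $R_r\lesssim\epsilon_n$.

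*Step 5: the lower bound on the quantile.* Choose $m\asymp J^2$ indices $j$ whose supports lie in the open square and are so far apart that no $S_i$ meets two of them.

Each chosen $b_j$ vanishes, together with its gradient, on the boundary of $S_j$. By (B2) and two integrations across $S_j$,
$$1\lesssim\|b_j\|_\infty\lesssim J^{-2}\|D^rb_j\|_\infty .$$
So we can pick $z_j\in S_j$ with $|D^rb_j(z_j)|\gtrsim J^2$.

By (10), the posterior covariance is at least $c^2\tau^2I$ for a constant $c>0$. Given the data, we may therefore write $\theta-\tilde\theta=c\tau Z+Z'$, with $Z$ standard normal and independent of $Z'$. Given $Z'$ as well, the $m$ variables $D^r(f-\tilde f)(z_j)$ depend on disjoint sets of coordinates of $Z$. They are thus independent normal variables, with standard deviations at least some $\nu\asymp J^2\tau$.

Whatever their means, the probability that all of them have modulus at most $\nu\sqrt{\log m}$ is at most
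$$\Phi\big(\sqrt{\log m}\big)^m\le(1-m^{-2/3})^m\to0,$$
where $\Phi$ is the standard normal distribution function and $m$ is large. Hence $R_r\ge\nu\sqrt{\log m}\asymp J^3\sqrt{\log J/n}$. ∎

## 5. Proof of the theorem

By Lemma 2, w.h.p. both $f$ and $\tilde f$ are within $O(\epsilon_n)$ of $f^*$. Lemma 1 and the triangle inequality give (a) and (b).

Under (1), the two bounds on $R_r$ in Lemma 2 have the same order, so $R_r\asymp\epsilon_n$ w.h.p. For a large constant $\rho$, the first assertion of Lemma 2 then gives $f,f^*\in\mathcal B_0$ w.h.p.

On this event $\|\tilde f-f^*\|\le\rho R$, and every $g\in\mathcal B_0$ satisfies $\|g-f^*\|\le2\rho R\to0$. Applying Lemma 1 to $g$ and to $\tilde f$ gives
$$\operatorname{Haus}(\mathcal L(g),\mathcal L(\tilde f))\le3L\rho R .$$
This proves (c), with $c_1=3L\eta$. ∎

## Appendix A. Condition (A0) cannot be omitted

Take $K=W=\Omega$, $\alpha=q_1=q_2=6$, Gaussian errors, and $J$ as in (1). Then $\epsilon_n^2=o(\tau)$. Let
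$$f^*(x)=x_1^2+h(x_2),\qquad h'(t)=-\big(t-\tfrac14\big)\big(t-\tfrac34\big)^2,$$
and let $\theta_0$ be the coefficient vector of this polynomial.

Here $h''(t)=-(t-\frac34)(3t-\frac54)<2$. So $V^*=(0,1)$, $\lambda^*=h''(x_2)$, $\phi^*=h'(x_2)$, and $\mathcal L^*=[0,1]\times\{\frac14\}$. Assumptions (A1)–(A5) of [1] hold, but (A0) fails on the line $x_2=\frac34$.

Lemma 2 still applies, and (2) holds on all of $\Omega$. Put $z_n=(0,\frac34+C\epsilon_n)$, with $C$ large. Since $h''(t)\le-(t-\frac34)$ for $t\ge\frac34$, w.h.p. $\lambda_f<0$ on the segment from $z_n$ to $(0,1)$. Also $\phi_f(0,1)<0$ w.h.p., because $h'(1)<0$. Since $|\nabla f^*(z_n)|\lesssim\epsilon_n^2$, w.h.p.
$$\phi_f(z_n)=\partial_2(f-f^*)(z_n)+O(\epsilon_n^2).$$

Given the data, the first term on the right is normal. Its mean is symmetrically distributed about zero, because $\tilde\theta-\theta_0=M^{-1}B^T\xi$. Its standard deviation is $\gtrsim\tau$ w.h.p., by (10). Indeed, the function $x\mapsto x_2$ has bounded coefficients and derivative one, so some $|\partial_2b_j(z_n)|\gtrsim1$.

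Hence $\phi_f(z_n)>0$ with joint probability at least $\frac14-o(1)$. The segment then contains a point of $\mathcal L(f)$, and $\operatorname{Haus}(\mathcal L(f),\mathcal L^*)\ge\frac12$. So even consistency fails.

## Appendix B. The sharper rate for whole integral curves

Theorem 5.1 of [1] is an intermediate result that our proof does not need. It follows from the same estimates.

**Proposition.** *Assume (A1) with $\alpha\ge4$, and let $\mathcal G$ be a compact subset of $W$ with unique hitting times. Assume also (A5) of [1], namely*
$$|\Upsilon^*_y(u)-\Upsilon^*_y(u')|\gtrsim|u-u'|\qquad(y\in\mathcal L^*,\ |u|,|u'|\le a).$$
*If $J\asymp(n/\log n)^{1/(2\alpha+1)}$, then w.h.p. $|\Upsilon^f_x(t)-\Upsilon^*_x(t)|\lesssim J^{2-\alpha}$ for all $x\in\mathcal G$ and $|t-t^*_x|\le a$.*

**Proof.** Now $\tau\sqrt{\log n}\asymp J^{1/2-\alpha}$ and $\epsilon_n\asymp J^{5/2-\alpha}$, so $\epsilon_n^2\lesssim J^{2-\alpha}$. By (8), (9) and (13), the third derivatives of $f-f^*$ are $O(J\epsilon_n)=o(1)$ w.h.p. So $V_f$ has a bounded Lipschitz constant near $\mathcal G$. Gronwall's inequality then bounds the error by a constant times $\sup|E|$, where
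$$E(y,u)=\int_0^u(V_f-V^*)(\Upsilon^*_y(t))\,dt\qquad(y\in\mathcal L^*,\ |u|\le a).$$
The function $E$ also has a bounded Lipschitz constant. It is therefore enough to bound it on a $1/n$-net of $O(n^3)$ points.

Linearise the eigenvector as a function of the Hessian, and use (9). Each coordinate of $E(y,u)$ becomes $w^T(\theta-\theta^*)+O(J^{2-\alpha}+\epsilon_n^2)$, where $w$ is nonrandom and
$$|w_j|\lesssim\sum_{|r|=2}\int_{-a}^a|D^rb_j(\Upsilon^*_y(t))|\,dt .$$
By (B1), $|w|_1\lesssim J^2$. By (A5), the curve spends time $O(1/J)$ in $S_j$, so $|w|_\infty\lesssim J$. Hence $|w|\lesssim J^{3/2}$.

By (11), (12) and a union bound, w.h.p. at every point of the net,
$$|w^T(\theta-\theta^*)|\lesssim J^2(J^{-\alpha}+J\tau^2)+J^{3/2}\tau\sqrt{\log n}\lesssim J^{2-\alpha}.\qquad∎$$
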